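\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\gp}{\gamma\!\cdot\! p}
\begin{document}

\begin{center}
{\Large \bf Nonperturbative Mass Generation\\[2mm] in the Gauged Thirring Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We sum all Feynman graphs of the $(2+1)$-dimensional massive gauged Thirring model at weak coupling $G$, for any number of flavors, with a gauge invariant form factor in the interaction. The induced Chern-Simons coefficient keeps its causal one-loop value. We prove that the gauge boson has exactly one pole below the two-fermion threshold if $G>0$, and none if $G<0$, and we determine its mass. For one flavor, $1-M_{gb}/2m\simeq 2\sqrt{e}\,\exp(-4\pi/3mG)$. The exponent does not depend on the form factor, and neither does the prefactor in the point limit. Both differ from the values given by the chain of one-loop vacuum polarizations.

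\vspace{0.5cm}
keywords: Thirring model; mass generation; Chern-Simons term; Bethe-Salpeter equation

\section{Introduction}

In three dimensions the auxiliary vector field of the Thirring model becomes a propagating particle through fermion loops \cite{gomes,hands}. The model can be written as a gauge theory \cite{ito,kon}, and this particle is then its gauge boson. Manzoni, Pimentel and Tomazelli \cite{mpt} treated the theory with one flavor of mass $m$ by the causal method of Epstein and Glaser \cite{eg}. They obtained the induced Chern-Simons coefficient without ambiguity. By summing the chain of one-loop vacuum polarizations they also found a gauge boson mass, which at weak coupling satisfies
\begin{equation}
1-\frac{M_{gb}}{2m}\simeq 2e^{-1/2}\exp\left(-\frac{2\pi}{mG}\right).
\label{chain}
\end{equation}

Much is known about the first of these results. The Chern-Simons coefficient has no corrections at any finite order \cite{ch}, and its fractional part is scheme independent \cite{closset}. For weakly interacting lattice fermions the corresponding statement about the Hall conductivity is a nonperturbative theorem \cite{gmp}.

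Less is known about the second. The chain approximation is the leading term of the $1/N$ expansion, and nothing controls it at a small number $N$ of flavors. Hands \cite{hands} computed the next order for massless fermions and left the correction to the vector mass open. Gaussian and Hartree-Fock treatments at finite $N$ have addressed the generation of fermion masses \cite{hyun,hf}. Bound states of a lattice four-fermion model were obtained in \cite{anjos}, for heavy fermions and in the ladder approximation. We know of no proof that the gauge boson pole exists in the full theory, and of no controlled determination of its position at finite $N$.

We give both here. The model is nonrenormalizable, and the causal construction leaves a constant undetermined already in the one-loop self-energy \cite{mpt2}, so the full theory needs a definition. We keep the free fermion determinant in its causal form, without cut-off, and put an arbitrary gauge invariant form factor of width $1/\Lambda$ in the interaction. The perturbation series then converges for small $G$, and we locate the poles of its sum. For one flavor the outcome is
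\begin{equation}
\lim_{\Lambda\to\infty}\;\lim_{G\to 0^+}\left(1-\frac{M_{gb}}{2m}\right)\exp\left(\frac{4\pi}{3mG}\right)=2e^{1/2},
\label{main}
\end{equation}
whatever the shape of the form factor. Thus (\ref{chain}) underestimates the binding energy by an exponentially large factor. For $N$ flavors the 3 is replaced by $2N+1$, and the chain values are recovered as $N\to\infty$.

The methods come from constructive field theory. We use Spencer's idea of counting the lines which cross a plane \cite{spencer}, and we isolate the threshold singularity as a rank one operator, as in \cite{simon,de}. A Bethe-Salpeter kernel for fermions was constructed in the two-dimensional Gross-Neveu model in \cite{im}. Our treatment of the Chern-Simons term adapts the arguments of \cite{ch,gmp}. The new results are those of section 6.

Section 2 defines the model, and section 3 presents the convergent expansion. In section 4 we prove that the irreducible kernels are analytic beyond the threshold. Section 5 treats the Chern-Simons term and section 6 the gauge boson mass. Section 7 contains the conclusions.

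\section{The Gauged Model with a Form Factor}

We work in Euclidean space, with time $x_3$ and $\gamma_\mu=\sigma_\mu$. There are $N$ two-component flavors of mass $m>0$. We write $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, $\int_q=\int d^3q/(2\pi)^3$ and $q_\pm=q\pm k/2$. Traces never include flavor.

A {\it form factor} is a real, smooth, rotation invariant function $\rho$ of compact support. Its Fourier transform is entire and decreases faster than any power of $\re p$ in every tube $|\im p|\le{\rm const}$. We write $\hat\rho(p)^2=F(p^2)$ and normalize $F(-m^2)=1$. The {\it point limit} is $\Lambda\to\infty$ in the family
\begin{equation}
F(p^2)=\frac{\phi(p^2/\Lambda^2)}{\phi(-m^2/\Lambda^2)},
\label{family}
\end{equation}
where $\phi(p^2)=\hat\rho_1(p)^2$, $\phi(0)=1$, and $\rho_1$ is any fixed real, smooth, rotation invariant function of compact support.

For a vector field $a_\mu$ put
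\[
D_a=\gamma_\mu(\partial_\mu-ia_\mu)+m,\qquad
\rho_a(x,y)=\rho(x-y)\exp\left(i\int_y^x a\right),
\]
with the integral taken along the straight segment. Let $A_\mu$ be the gauge field, $\theta$ the St\"uckelberg field and $a_\mu$ an external source. The Lagrangian is
\begin{equation}
{\cal L}=\bar\psi D_{a+\partial\theta}\psi-iB_\mu\bar\Psi\gamma_\mu\Psi+\frac{1}{2G}B_\mu B_\mu+\nu\bar\Psi\Psi ,
\label{lag}
\end{equation}
where $B=A-\partial\theta$, $\Psi=\rho_{a+\partial\theta}\psi$ and $\bar\Psi=\bar\psi\rho_{a+\partial\theta}$. It is invariant under $\psi\to e^{i\chi}\psi$, $A\to A+\partial\chi$, $\theta\to\theta+\chi$. When $\rho$ is a delta function it is the gauged Thirring Lagrangian of \cite{ito,kon,mpt}, with $G=e^2/M^2$ in the notation of \cite{mpt}. The constant $\nu$ will be chosen so that $m$ is the physical mass.

In the unitary gauge $\theta=0$, integration over $B$ leaves a Grassmann field $\Psi$ with covariance and interaction
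\begin{equation}
C_a=\rho_aD_a^{-1}\rho_a,\qquad v=\frac G2(\bar\Psi\gamma_\mu\Psi)^2+\nu\bar\Psi\Psi .
\label{cv}
\end{equation}
This form defines the model for negative and complex $G$ as well. At $a=0$ the covariance is $\hat C(p)=F(p^2)S_0(p)$, with $S_0(p)=(i\gp+m)^{-1}$.

We study two tensors. The first is the response $K_{\mu\nu}(k)$, the Hessian at $a=0$ of the effective action
\[
-N\,\Tr\ln D_a+W(a),\qquad W(a)=-\ln\big\langle e^{-\int v}\big\rangle_{C_a}.
\]
The second is the propagator of $B$,
\begin{equation}
\cD_{\mu\nu}=G\delta_{\mu\nu}-G^2J_{\mu\nu},
\label{prop}
\end{equation}
where $J$ is the connected two-point function of $\bar\Psi\gamma_\mu\Psi$. In the local model $J$ and $K$ formally coincide, and the proper polarization tensor is $K(1-GK)^{-1}$.

The form factor does not enter the free determinant. For its contribution to $K$ we take the causal result of \cite{mpt}, which in our notation is
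\begin{equation}
K^0_{\mu\nu}=N\left(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\right)\left(\frac{m}{4\pi}+\frac{k^2-4m^2}{2}\,b\right)+2Nm\,b\,\epsilon_{\mu\nu\lambda}k_\lambda ,
\label{k0}
\end{equation}
\begin{equation}
b=\int_q\frac{1}{(q_+^2+m^2)(q_-^2+m^2)}=\frac{1}{8\pi E}\ln\frac{2m+E}{2m-E},\qquad E^2=-k^2 .
\label{b}
\end{equation}

The transverse part of a covariant tensor has the form $(\delta_{\mu\nu}-k_\mu k_\nu/k^2)T_1+\epsilon_{\mu\nu\lambda}k_\lambda T_2$. It is determined by the helicity amplitude
\begin{equation}
T_+(E)=\bar\varepsilon_\mu T_{\mu\nu}(0,0,iE)\,\varepsilon_\nu=T_1(-E^2)-E\,T_2(-E^2),
\label{hel}
\end{equation}
where $\varepsilon=(1,i,0)/\sqrt2$. The opposite helicity gives $T_+(-E)$. Euclidean momenta correspond to imaginary $E$, and we shall continue to the strip
\[
\Omega=\{E:\ |\re E|<2m\}.
\]
The chain approximation puts the pole at $1+GK^0_+(E)=0$, which gives (\ref{chain}) for $N=1$.

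In the proofs we set $m=1$. The letter $c$ denotes positive constants which may depend on $N$ and $\rho$.

\section{The Convergent Expansion}

All kernels below are translation invariant matrix valued measures. For such a kernel $T$, let $\|T\|$ be the total mass of $e^{d/16}|T|$ with one argument held fixed, $d$ being the diameter of the set of arguments.

Let $\cS$ be the full propagator of $\Psi$. The amputated function $\cT$ and the self-energy $\Sigma$ are defined by
\begin{equation}
\cS=C-C\cT C=(1+C\Sigma)^{-1}C,\qquad \Sigma=\cT(1-C\cT)^{-1}.
\label{dyson}
\end{equation}
Let $\Gamma$ be the connected four-point function with the full propagators amputated. We regard it as an operator on flavor singlet two-point kernels $Y(x,y)$, and put $RY=\cS Y\cS$. The Bethe-Salpeter kernel $\cI$ is defined by
\begin{equation}
\Gamma=\cI-\cI R\,\Gamma,\qquad \cI=\Gamma(1-R\Gamma)^{-1}.
\label{bs}
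\end{equation}
Signs are fixed by $\cI=\delta\Sigma/\delta\cS$, with $\Sigma$ expanded in skeleton graphs. Order by order, $\Sigma$ is the sum of the one-particle irreducible graphs. The kernel $\cI(x_1,x_2;y_1,y_2)$ is the sum of the one-particle irreducible graphs in which the $x$'s cannot be separated from the $y$'s by cutting two lines.

We need one standard estimate, which follows from the tree formula for fermionic truncated expectations and Gram's inequality \cite{les,gm}. Let $C(x-y)$ be a covariance with $\hat C\in L^1$. Then the truncated expectation of $n$ even monomials of degree at most four, located at $x_1,\dots,x_n$, is bounded by
\begin{equation}
c^n\sum_{\rm trees}\ \prod_{(ij)\in{\rm tree}}\big(|C(x_i-x_j)|+|C(x_j-x_i)|\big).
\label{tree}
\end{equation}
The sum runs over the trees on $\{1,\dots,n\}$, and $c$ depends only on $N$ and $\|\hat C\|_{L^1}$.

\medskip
{\bf Proposition 1.} {\it Let $C$ be any flavor independent covariance with $\|\hat C\|_{L^1}$ and $\|C\|$ finite, and put $\lambda=|G|+|\nu|$. For small $\lambda$ the series for $\cT$, $\Sigma$, $\Gamma$ and $\cI$ converge in infinite volume, and their norms are at most $c\lambda$. The constants depend only on $N$ and on bounds for the two norms of $C$.}

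\medskip
{\it Proof.} Consider the term of order $n$ in the connected $r$-point kernel with the lines $C$ amputated, $r=2,4$. It carries a factor $1/n!$, and its external fields can be chosen in at most $(4n)^r$ ways. The other fields give a truncated expectation bounded by (\ref{tree}). The diameter is at most the length of the tree, so integrating each tree with the weight $e^{d/16}$ gives at most $(2\|C\|)^{n-1}$. There are $n^{n-2}\le e^nn!$ trees. Hence the term has norm at most $(c\lambda)^n$. The same bound allows a switching function in the interaction to be removed by dominated convergence.

Convolution of a leg with a two-point kernel is submultiplicative in our norm. So the Neumann series for $\Sigma$ in (\ref{dyson}) converges, and $\|\cS\|+\sup|\cS|\le c$. The kernel $\Gamma$ is obtained from the case $r=4$ by multiplying each leg by $1+\Sigma C$ or $1+C\Sigma$. Finally, for any four-point kernels,
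\[
\|\Gamma_1R\,\Gamma_2\|\le c\,\|\Gamma_1\|\,\|\cS\|\,\sup|\cS|\,\|\Gamma_2\|,
\]
as one sees by integrating one of the two lines and bounding the other by its supremum. So the Neumann series for $\cI$ in (\ref{bs}) converges. $\Box$

\section{Proof of Analyticity Beyond the Threshold}

Proposition 1 gives only a small rate of decay, whereas the pole lies exponentially close to $E=2$. The rate can be improved by using irreducibility. For the arguments of $\cI$ put
\[
\xi=x_1-x_2,\qquad \eta=y_1-y_2,\qquad \tau=\tfrac12(x_1+x_2-y_1-y_2)_3 .
\]

{\bf Proposition 2.} {\it For the covariance $\hat C=FS_0$ and small $\lambda$,}
\begin{equation}
\int e^{2|x_3|}\,d|\Sigma|(x)\le c\lambda,\qquad
\int e^{3|\tau|}(1+|\xi|)(1+|\eta|)\,d|\cI|\le c\lambda .
\label{decay}
\end{equation}

{\it Proof.} The function $C(x)$ and all its derivatives are $O(e^{-|x|})$. Choose a smooth $\kappa$ supported in $(-1,1)$ with $\sum_{n\in{\bf Z}}\kappa(s-n)=1$, and define
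\[
C_t(x)=\sum_{n\in{\bf Z}}t^{|n|+1}\kappa(x_3-n)\,C(x),\qquad |t|\le e^{7/8}.
\]
Then $C_1=C$, and $C_t$ and all its derivatives are $O(e^{-|x|/8})$ uniformly in $t$. By Proposition 1 the kernels $\Sigma_t$ and $\cI_t$ built from $C_t$ are analytic in $t$, with norm at most $c\lambda$. By Cauchy's estimate their coefficients of $t^j$ have norm at most $c\lambda e^{-7j/8}$.

We now find the supports of these coefficients. Call the sum of $|x_3|$ over the lines of a graph its extent. Since $|x_3|<|n|+1$ on the support of $\kappa(x_3-n)$, only vertex positions of extent at most $j$ contribute to $t^j$. The extent is also the integral over $s$ of the number of lines cut by the plane $x_3=s$. All vertices are even, so this number has the parity of the number of external legs above the plane.

In a graph of $\Sigma$, a plane between the two external points cuts an odd number of lines, and by irreducibility at least three. The coefficient of $t^j$ is therefore supported in $3|x_3|\le j$.

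In a graph of $\cI$, let $\Delta(s)$ be the number of $x$'s above the plane minus the number of $y$'s above it. Then $\int\Delta(s)\,ds=2\tau$. If $|\Delta|=1$, the plane cuts an odd number of lines, and again at least three. If $|\Delta|=2$, it separates the $x$'s from the $y$'s and cuts an even number of lines, which can be neither zero nor two. In every case it cuts at least $2|\Delta|$ lines. The coefficient of $t^j$ is therefore supported in $4|\tau|\le j$.

Setting $t=1$, we bound the two integrals in (\ref{decay}) by $c\lambda\sum_je^{2j/3-7j/8}$ and $c\lambda\sum_je^{3j/4-7j/8}$. Both sums converge. $\Box$

\medskip
The first bound fixes the fermion propagator. Put $f(z)=F(-z^2)$, so that $f$ is even and $f(1)=1$.

\medskip
{\bf Proposition 3.} {\it There is an analytic function $\nu(G)=O(G)$ for which $\cZ=(1+C\Sigma)^{-1}$ and $\cS$ have the form}
\begin{equation}
\hat\cZ(p)=\zeta(i\gp),\qquad \hat\cS(p)=\frac{\cN(p)}{p^2+1},\qquad \cN(p)=(1-i\gp)\,(f\zeta)(i\gp).
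\label{full}
\end{equation}
{\it Here $\zeta(z)=1+O(G^2)$ is analytic for $|\re z|\le7/4$. In the tube $|\im p|\le3/2$ the matrices $\hat\cZ$, $\hat\cT$ and $\cN$ are analytic and bounded together with their derivatives, and $\cN$ is rapidly decreasing.}

\medskip
{\it Proof.} Put $s(z)=\hat\Sigma_{11}(0,0,-iz)$. By (\ref{decay}) it is analytic and $O(\lambda)$ for $|\re z|<2$, and rotation covariance gives $\hat\Sigma(p)=s(i\gp)$. To first order $s$ is the constant $\nu+{\rm const}\cdot G$. The implicit function theorem thus gives $\nu(G)$ with $s(-1)=0$, and for this choice $s=O(G^2)$. Hence
\[
\zeta(z)=\left[1+\frac{f(z)s(z)}{1+z}\right]^{-1}
\]
has the stated properties, and (\ref{full}) follows from (\ref{dyson}). Also $\cT=\Sigma\cZ$.

For any analytic $h$,
\[
h(i\gp)=\frac{h(z)+h(-z)}{2}+\frac{h(z)-h(-z)}{2z}\,i\gp,\qquad z^2=-p^2 .
\]
Since $|\re z|\le|\im p|$ and $|z|\ge|\re p|-|\im p|$, boundedness and rapid decrease of $h$ in the strip carry over to the tube. Derivatives are bounded by Cauchy's estimate. $\Box$

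\medskip
From now on $\nu=\nu(G)$. The fermion pole is then at $p^2=-1$, with residue factor $Z=\zeta(-1)=1+O(G^2)$.

We also record a reality property. The tensor $\gamma_\mu\otimes\gamma_\mu$ is real, and the complex conjugate of $C(x)$ is $C(x_1,-x_2,x_3)$. So for real couplings, conjugation acts on every kernel as the reflection of $x_2$. In particular $s$ is real on the real axis, and $\nu(G)$ and $Z$ are real for real $G$.

\section{The Induced Chern-Simons Term}

We write a kernel of total momentum $k$ as
\[
Y(x,y)=e^{ik(x+y)/2}\int_qe^{iq(x-y)}Y(q),
\]
so that $(RY)(q)=\hat\cS(q_+)Y(q)\hat\cS(q_-)$. Put $\langle Y',Y\rangle=\int_q\tr Y'(q)Y(q)$. A change of covariance produces
\[
\delta W=-N\,\Tr(\delta C\,\cT),\qquad
\delta\cT=\cZ\,\delta\Sigma\,\cZ-\cT\delta C\,\cT,\qquad
\delta\Sigma=\Gamma(\cZ\,\delta C\,\cZ).
\]
The last relation follows from $\delta\Sigma=\cI\,\delta\cS$ and $\delta\cS=\cZ\,\delta C\,\cZ-R\,\delta\Sigma$.

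Let a dot denote the derivative of $C_a$ along $a=\varepsilon e^{ikx}$, and a prime the derivative along $a=\varepsilon'e^{-ikx}$, for any polarizations. With $X=\cZ\dot C\cZ$ and $X'=\cZ C'\cZ$, and with traces per unit volume,
\begin{equation}
\varepsilon'_\mu(K-K^0)_{\mu\nu}\varepsilon_\nu
=N\,\Tr\big(C'\cT\dot C\cT-\dot C'\cT\big)-N\langle X',\Gamma X\rangle .
\label{kform}
\end{equation}
Explicitly,
\begin{align}
\dot C(q)={}&i\hat\rho(q_+)S_0(q_+)\,\gamma\!\cdot\!\varepsilon\,S_0(q_-)\hat\rho(q_-)\nonumber\\
&+\dot\rho(q)\big[S_0(q_-)\hat\rho(q_-)+\hat\rho(q_+)S_0(q_+)\big],
\label{cdot}
\end{align}
where $\dot\rho(q)=-\int_{-1/2}^{1/2}ds\,\varepsilon\cdot\partial\hat\rho(q+sk)$. For $C'$ one replaces $\varepsilon$ by $\varepsilon'$ and $k$ by $-k$. By Proposition 1, the right side of (\ref{kform}) is analytic in $G$ and $k$ for small $G$ and for $k$ in a complex neighborhood of the real momenta.

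\medskip
{\bf Proposition 4.} {\it For every form factor and all small $G$, the full tensor $K$ is transverse and}
\begin{equation}
K_{\mu\nu}(k)=\frac{N}{4\pi}\,\epsilon_{\mu\nu\lambda}k_\lambda+O(k^2).
\label{cs}
\end{equation}

{\it Proof.} Each order of $W(a)$ is a finite sum of terms $\int d^3x\,{\cal E}(x;a)$, where ${\cal E}(x;a)$ is a connected vacuum graph with one vertex held at $x$. Under $a\to a+\partial\chi$ the line $C_a(x,y)$ is multiplied by $e^{i\chi(x)-i\chi(y)}$, and these phases cancel at each vertex. So ${\cal E}(0;a)$ is gauge invariant.

Its Hessian at $a=0$ is an exponentially decreasing measure. The Fourier transform $H_{\mu\nu}(k,k')$ is therefore analytic near the real axis in two independent momenta, and
\[
k_\mu H_{\mu\nu}(k,k')=k'_\nu H_{\mu\nu}(k,k')=0 .
\]
Differentiating these identities at $k=0$ and at $k'=0$ gives $H(0,k')=H(k,0)=0$. The contribution $H(k,-k)$ to $K$ is thus transverse and $O(k^2)$. By the joint analyticity in $G$ and $k$, the same holds for the sum $K-K^0$. Eq.\ (\ref{cs}) now follows from (\ref{k0}) and $b(0)=1/8\pi$. $\Box$

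\section{Dynamical Mass Generation}

Put $g=2N+1$. Our main result is the following.

\medskip
{\bf Theorem.} {\it For every $N\ge1$, $m>0$ and form factor $\rho$ there are $G_0>0$ and a function $U(G)=gG+U_2G^2+\dots$, analytic for $|G|<G_0$, with these properties.

(i) For $-G_0<G<0$, the amplitudes $K_+(E)$ and $\cD_+(E)$ are analytic in $\Omega$.

(ii) For $0<G<G_0$, they are meromorphic in $\Omega$ and each has exactly one pole there. The pole is simple and lies at the same real point $E=M_{gb}$ for both, where
\begin{equation}
1-\frac{M_{gb}}{2m}=2\exp\left(-\frac{4\pi}{m\,U(G)}\right)\left(1+O(e^{-c/G})\right).
\label{mass}
\end{equation}

(iii) The residues of $K_+$ and of $-\cD_+/G^2$ at this pole both have the form}
\begin{equation}
\frac{8\pi N\,(2m-M_{gb})}{g^2mG^2}\,\big(1+O(G)\big).
\label{res}
\end{equation}

Since there is no pole at $-M_{gb}$, the boson has a single helicity.

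For the proof take $k=(0,0,iE)$, with $\varepsilon$ as in (\ref{hel}) and $\varepsilon'=\bar\varepsilon$. Then $\gamma\cdot\varepsilon=\sqrt2\sigma_+$ and $\gamma\cdot\varepsilon'=\sqrt2\sigma_-$. Let $\cB$ be the Banach space of bounded Lipschitz functions $Y(q)$ with values in the $2\times2$ matrices. Let $\cB^*$ be its dual, with the pairing $\langle\,,\rangle$. The momentum space kernel of $\cI$ is $\int e^{-ip\xi+iq\eta+E\tau}d\cI$. By (\ref{decay}),
\begin{equation}
\cI_E:\cB^*\to\cB\quad\mbox{is analytic for }|\re E|<3,\qquad\|\cI_E\|\le c|G| .
\label{iop}
\end{equation}

The operators $\cI_E$ and $R_E$ commute with rotations about the time axis. We restrict them to the elements which transform like the constant matrix $\sigma_+$. This sector contains $X$. If $Y\in\cB$ belongs to it, then $Y(0)=\sigma_+\langle\beta',Y\rangle$, where
\[
\beta=(2\pi)^3\delta^3(q)\,\sigma_+,\qquad \beta'=(2\pi)^3\delta^3(q)\,\sigma_- .
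\]
We first isolate the threshold singularity of $R_E$.

\medskip
{\bf Proposition 5.} {\it On this sector, for $E\in\Omega$,}
\begin{equation}
R_E=\ell(E)\,\beta\,\langle\beta',\,\cdot\,\rangle+\tilde R_E,\qquad
\ell(E)=b\left(1+\frac E2\right)^2(f\zeta)\!\left(-\frac E2\right)^2 .
\label{split}
\end{equation}
{\it The operator $\tilde R_E:\cB\to\cB^*$ is analytic and uniformly bounded in $\Omega$. It has a limit at $E=2$, and $\|\tilde R_E-\tilde R_2\|\le c|2-E|^{1/4}$. The bounds are uniform for small complex $G$.}

\medskip
{\it Proof.} With $d_\pm=q_\pm^2+1$ we have
\[
\langle Y',R_EY\rangle=\int_q\frac{\varphi(q)}{d_+d_-},\qquad
\varphi(q)=\tr\big[Y'(q)\cN(q_+)Y(q)\cN(q_-)\big].
\]
By Proposition 3, $\varphi$ and $\partial_E\varphi$ have bounded Lipschitz norm at most $c\|Y\|\|Y'\|$. Replacing $\varphi(q)$ by $\varphi(0)$ gives the first term of (\ref{split}), because $\cN(\pm k/2)$ are diagonal and
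\[
\cN(k/2)_{11}=\cN(-k/2)_{22}=(1+E/2)(f\zeta)(-E/2).
\]
The remainder is at most $c\|Y\|\|Y'\|$ times
\begin{equation}
\int_q\frac{\min(|q|,1)}{|d_+d_-|}.
\label{rem}
\end{equation}

Put $q_\perp=(q_1,q_2)$ and $y_\pm=q_3\mp\frac12\im E$. Then
\[
d_\pm=q_\perp^2+y_\pm^2+1-\tfrac14(\re E)^2\pm iy_\pm\re E .
\]
Considering separately $|\re E|\le1$ and $|\re E|\ge1$, we get
\[
|d_\pm|\ge c\,\omega(q_\perp,y_\pm),\qquad \omega(q_\perp,y)=q_\perp^2+y^2+|y| .
\]
We use $|q|\le|q_\perp|+|y_+|+|y_-|$ in (\ref{rem}). The term with $|q_\perp|$ is bounded by the Schwarz inequality, since $\int dy\,\omega^{-2}\le c\min(|q_\perp|^{-2},|q_\perp|^{-3})$. The other two terms are bounded because $\min(|y|,1)/\omega\in L^\infty\cap L^2$ and $1/\omega\in L^1+L^2$. These bounds do not depend on $E$.

Now let $r=|2-E|^{1/4}$ be small. By the same estimates, the ball $|q|\le r$ contributes $O(r)$ to (\ref{rem}), both at $E$ and at $2$. Outside the ball,
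\[
|d_\pm(2)|\ge q^2,\qquad |d_\pm(E)-d_\pm(2)|\le cr^4(1+|q|),
\]
so the denominators change by a relative amount $O(r^2)$. The numerator $\varphi$ changes by $O(r^4)$ in norm. This proves the last bound. $\Box$

\medskip
{\it Proof of the Theorem.} By (\ref{iop}) and Proposition 5, the operator
\[
\tilde\Gamma_E=(1+\cI_E\tilde R_E)^{-1}\cI_E
\]
is analytic in $\Omega$ and has norm $O(G)$ there. Solving (\ref{bs}) with (\ref{split}) gives
\begin{equation}
\Gamma_E=\tilde\Gamma_E-\frac{\ell}{1-\ell u}\;\tilde\Gamma_E\beta\,\langle\beta',\tilde\Gamma_E\,\cdot\,\rangle,\qquad
u(E)=-\langle\beta',\tilde\Gamma_E\beta\rangle .
\label{sol}
\end{equation}
This continues $\Gamma_E$ meromorphically from the imaginary axis to $\Omega$.

The first order skeleton graphs are the direct and exchange terms,
\[
\Sigma^{(1)}(x,y)=G\,\delta^3(x-y)\big[-N\gamma_\mu\tr(\gamma_\mu\cS(x,x))+\gamma_\mu\cS(x,x)\gamma_\mu\big].
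\]
For any $2\times2$ matrix $Y$,
\begin{equation}
\gamma_\mu\tr(\gamma_\mu Y)=2Y-\tr Y,\qquad \gamma_\mu Y\gamma_\mu=2\,\tr Y-Y .
\label{fierz}
\end{equation}
Hence $\cI^{(1)}\beta=-(2N+1)G\sigma_+$. The chain approximation keeps only the part $2N$. It follows that, uniformly in $\Omega$,
\begin{equation}
u(E)=gG+O(G^2),\qquad |u(E)-u(2)|\le c|G|\,|2-E|^{1/4}.
\label{u}
\end{equation}
We define $U(G)=Z^2u(2)$, which is analytic in $G$. By the reality property of section 4, $u$ and $\ell$ are real for real $G$ and $E$.

Next we find the zeros of $1-\ell u$. The function $\ell$ is bounded in $\Omega$ outside any neighborhood of $E=2$. Indeed $f$ is rapidly decreasing, and the factor $(1+E/2)^2$ removes the logarithm of $b$ at $E=-2$. Near $E=2$ we use the variable $w=\ln[4/(2-E)]$, $|\im w|<\pi/2$, in which
\[
\ell=\frac{Z^2}{4\pi}\,w+O\big(|w|e^{-\re w}\big).
\]
At a zero $|\ell|=(1+O(G))/g|G|$. So all zeros lie in the half-strip $\re w\ge1/g|G|$. There, by (\ref{u}),
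\begin{equation}
\frac{4\pi}{Z^2}\left(\ell-\frac1u\right)=w-w_0+O(e^{-c/|G|}),\qquad w_0=\frac{4\pi}{U(G)} .
\label{rouche}
\end{equation}
If $G<0$, then $w_0<0$ and there is no zero. If $G>0$, every zero is within $O(e^{-c/G})$ of $w_0$. Rouch\'e's theorem on the circle $|w-w_0|=1$ shows that there is exactly one, and that it is simple. It is real, because its conjugate is also a zero. Since $1-E/2=2e^{-w}$, its position is given by (\ref{mass}).

It remains to show that this zero, and nothing else, gives a pole of the two amplitudes. The first term on the right of (\ref{kform}) is a sum of one-loop integrals. In each of them the loop momentum can be routed, for real $k$, so that all factors $S_0$ and $\hat\cT$ have arguments $q_\pm$. Each contains a rapidly decreasing factor. So this term is analytic in $\Omega$, as is $K^0_+$. By (\ref{cdot}), $X$ and $X'$ are analytic in $\Omega$ with values in $L^1\subset\cB^*$. Hence the only possible poles of $K_+$ are those of (\ref{sol}), which proves (i) for $K_+$.

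Near $E=2$ the terms of (\ref{cdot}) with one propagator are bounded in $L^1$. To the term with two propagators we apply the subtraction at $q=0$ used in Proposition 5. Since $f(E/2)=1+O(2-E)$, we get in $\cB^*$
\begin{equation}
X=i\sqrt2\,\ell\,\beta+O(1),\qquad X'=i\sqrt2\,\ell\,\beta'+O(1).
\label{xx}
\end{equation}
At the zero $\ell u=1$, so both $\langle\beta',\tilde\Gamma X\rangle$ and $\langle X',\tilde\Gamma\beta\rangle$ equal $-i\sqrt2+O(G)$. The polar part of $K_+$ is therefore that of
\[
-2N\,\big(1+O(G)\big)\,\frac{\ell}{1-\ell u}=\frac{2N\,\ell\,(1+O(G))}{u\,(\ell-1/u)} .
\]
Cauchy's estimate lets us differentiate (\ref{rouche}), and $dw/dE=1/(2-E)$. This gives the residue (\ref{res}), which is not zero.

Finally, $\cD_+=G-G^2J_+$, where
\[
J_+=-2N\langle\sigma_-,R\sigma_+\rangle+2N\langle\sigma_-,R\,\Gamma R\sigma_+\rangle .
\]
The first term is analytic in $\Omega$. The second is $-N\langle X',\Gamma X\rangle$ with
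\[
X=i\sqrt2\,\hat\cS(q_+)\sigma_+\hat\cS(q_-),\qquad X'=i\sqrt2\,\hat\cS(q_-)\sigma_-\hat\cS(q_+).
\]
These also satisfy (\ref{xx}), so the same argument applies. $\Box$

\medskip
The Theorem shows that the exponent $4\pi/gmG$ is the same for all form factors. The prefactor is determined by $U_2$, which we now compute. For the family (\ref{family}) put
\[
L=\int_q\frac{\phi(q^2/\Lambda^2)^2}{q^2}.
\]
This constant is proportional to $\Lambda$ and independent of $m$.

\medskip
{\bf Proposition 6.} {\it As $\Lambda\to\infty$,}
\begin{equation}
U_2=\frac23(N-1)(2N+5)\,L+\frac{m}{8\pi}\,(18-g^2)+o(1).
\label{u2}
\end{equation}

{\it Proof.} Since $Z=1+O(G^2)$ and $\cS=C+O(G^2)$, we may set $Z=1$ and $\cS=C$. Expanding $\tilde\Gamma=\cI-\cI\tilde R\cI+\dots$ gives
\begin{equation}
U_2=g^2I_2-G^{-2}\langle\beta',\cI^{(2)}\beta\rangle,\qquad
I_2=\langle\sigma_-,\tilde R_2\sigma_+\rangle\big|_{G=0}.
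\label{u2a}
\end{equation}
With $P=\cS(x,y)$ and $Q=\cS(y,x)$, the second order skeleton graphs are
\begin{align*}
G^{-2}\Sigma^{(2)}(x,y)&=N\gamma_\mu P\gamma_\nu\,\tr(\gamma_\nu Q\gamma_\mu P)-\gamma_\mu P\gamma_\nu Q\gamma_\mu P\gamma_\nu\\
&=(5N+4)\,\tr(PQ)\,P-(4N+5)\,PQP ,
\end{align*}
where we used (\ref{fierz}).

Inserting $\beta$ means varying both $P$ and $Q$ by $\sigma_+e^{ik(x+y)/2}$. Pairing with $\beta'$ means dropping the exponential, integrating over $x-y$ and taking the coefficient of $\sigma_+$. Write $P=h_0+h_\mu\gamma_\mu$ and $Q=h_0-h_\mu\gamma_\mu$, and put
\[
I_0=\int h_0^2=\int_q\frac{F(q^2)^2}{(q^2+1)^2},\qquad
I_1=\int h_\mu h_\mu=\int_q\frac{q^2F(q^2)^2}{(q^2+1)^2}.
\]
Then $\int PQ=I_0-I_1$ and $\int P\sigma_+P=(I_0-I_1/3)\sigma_+$, while $\tr[\sigma_+(P+Q)]=0$. The variation of $\tr(PQ)P$ thus gives $2(I_0-I_1)$, and that of $PQP$ gives $3I_0-\frac73I_1$. Therefore
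\begin{equation}
U_2=g^2I_2+(2N+7)\,I_0+\frac{2N-11}{3}\,I_1 .
\label{u2b}
\end{equation}
From the definition of $\tilde R$,
\[
I_2=\int_q\frac{\Phi(q)(4+q_3^2)-4}{q^4+4q_3^2},\qquad
\Phi(q)=F(q^2-1+2iq_3)\,F(q^2-1-2iq_3).
\]

We now let $\Lambda\to\infty$. Both $F(q^2)^2$ and $\Phi(q)$ equal $\phi(q^2/\Lambda^2)^2$ up to $\Lambda^{-2}$ times a rapidly decreasing function of $q/\Lambda$. For $\Phi$ this is because the shifts linear in $q_3$ cancel. Hence
\[
\int_q\frac{F^2}{q^2}=L+O(1/\Lambda),\qquad \int_q\frac{\Phi\,q_3^2}{q^4}=\frac L3+O(1/\Lambda).
\]
Moreover $|\Phi-1|\le c\min(|q|,1)$ uniformly in $\Lambda$. After these two integrals are subtracted, dominated convergence applies:
\begin{align*}
I_0&\to\int_q\frac{1}{(q^2+1)^2}=\frac1{8\pi},\\
I_1-L&\to\int_q\left[\frac{q^2}{(q^2+1)^2}-\frac1{q^2}\right]=-\frac3{8\pi},\\
I_2-\frac L3&\to\int_q\left[\frac{q_3^2}{q^4+4q_3^2}-\frac{q_3^2}{q^4}\right]
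=-\frac1{2\pi}\int_0^1x^3\,dx=-\frac1{8\pi}.
\end{align*}
Substituting in (\ref{u2b}), and using $g^2+2N-11=2(N-1)(2N+5)$, we obtain (\ref{u2}). $\Box$

\medskip
The term proportional to $L$ is absorbed by the mass independent redefinition
\[
\frac1{G_R}=\frac1G-\frac{2(N-1)(2N+5)}{3(2N+1)}\,L .
\]
Since $1/U=1/gG-U_2/g^2+O(G)$, eqs.\ (\ref{mass}) and (\ref{u2}) give our final formula.

\medskip
{\bf Corollary.} {\it For every $N$ and every shape $\phi$,}
\begin{equation}
\lim_{\Lambda\to\infty}\lim_{G\to0^+}\left(1-\frac{M_{gb}}{2m}\right)\exp\left(\frac{4\pi}{(2N+1)\,mG_R}\right)
=2\exp\left(\frac{9}{(2N+1)^2}-\frac12\right).
\label{final}
\end{equation}

For one flavor the linearly divergent parts of the three integrals cancel. Then $G_R=G$, and (\ref{final}) is (\ref{main}).

Two comparisons with the cut-off free calculation serve as checks. First, (\ref{k0}) gives $K^0_+=-2N\left[b\,(1+E/2)^2-1/8\pi\right]$, and the constant $-1/8\pi$ is the finite part found for $I_2$. Second, as $N\to\infty$ the exponent in (\ref{final}) behaves as $2\pi/NmG_R$ and the right side tends to $2e^{-1/2}$. These are the values of the chain approximation.

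\section{Conclusions}

We have shown that the two effects found at one loop in \cite{mpt}, the induced Chern-Simons term and the gauge boson pole, persist in the sum of all graphs at weak coupling, for every number of flavors and every form factor. The Chern-Simons coefficient is unchanged. The mass is changed: the exchange graph replaces $2N$ by $2N+1$ in the exponent, and the two-particle irreducible one-loop graphs contribute to the prefactor. For one flavor the binding energy exceeds (\ref{chain}) by the factor $\exp(1+2\pi/3mG)$, and no renormalization of $G$ is needed to state the result.

The scope of the result is limited in three ways. The radius $G_0$ depends on the form factor, and the point limit is taken after $G\to0$, so we do not construct a local theory at fixed $G$. The form factor need not preserve reflection positivity, so by a particle we mean a pole of the propagator. Finally, our expansion does not reach strong coupling, where the existence of the pole still rests on the chain approximation.

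\end{document}
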